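\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Rough operators near $L^1$]{Rough Maximal Operators and Singular Integrals with Integrable Kernels: a Power of the Logarithm Is Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the method of rotations, the rough maximal operator $M_\Omega$ is of weak type $L\log L$ for every $\Omega\in L^1(S^{n-1})$, and so is the singular integral $T_\Omega$ when $\Omega$ is odd. Recent examples show that weak type $(1,1)$ can fail. We prove that the failure is by a power of the logarithm in every dimension $n\ge2$, the plane included. For each $\beta<1/3$, the rough averages of a function in $L(\log L)^\beta$ can diverge almost everywhere on a cube. For each $\beta<1/6$, the singular integral with a generic odd integrable kernel is not of weak type $L(\log L)^\beta$. In particular, these operators obey no $L\log\log L$ theorem. The proof uses a Cantor set of directions, for which exponentially many branches of a stopping procedure can share the same variables.
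\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$. We write $\sigma$ for surface measure on $S^{n-1}$, $y'=y/|y|$, and $I=[0,1]^n$. The rough averages and the rough maximal operator associated with $\Omega\in L^1(S^{n-1})$ are
\[
A_r^\Omega f(z)=r^{-n}\int_{|y|<r}|\Omega(y')|f(z-y)\,dy,
\qquad
M_\Omega f=\sup_{r>0}A_r^\Omega|f|.
\]
For odd $\Omega$ we also consider
\[
T_\Omega f(z)=\operatorname{p.v.}\int_{\R^n}\frac{\Omega(y')}{|y|^n}f(z-y)\,dy.
\]
This is the Fourier multiplier operator with symbol
\begin{equation}\label{symbol}
-\frac{\pi i}{2}\int_{S^{n-1}}\Omega(u)\sgn(\xi\cdot u)\,d\sigma(u).
\end{equation}
The symbol is bounded by $\frac\pi2\|\Omega\|_1$ and is continuous for $\xi\ne0$. We use it to define $T_\Omega$ on trigonometric polynomials as well, with $T_\Omega1=0$.

For $0\le\alpha,\beta\le1$, the functions
\[
\Psi_\beta(t)=t\,(\log(e+t))^\beta,
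\qquad
\Lambda_\alpha(t)=t\,(\log\log(e^e+t))^\alpha
\]
are convex on $[0,\infty)$. They define the Orlicz spaces $L(\log L)^\beta$ and $L(\log\log L)^\alpha$, which we equip with their Luxemburg norms. An operator $U$ is of \emph{weak type $L(\log L)^\beta$} if
\begin{equation}\label{weak}
|\{|Uf|>\lambda\}|\le C\int_{\R^n}\Psi_\beta(|f|/\lambda)
\qquad(f\in C_c^\infty(\R^n),\ \lambda>0).
\end{equation}
The case $\beta=0$ is weak type $(1,1)$. In the proofs, $C$ denotes a constant that does not depend on the large parameter $D$ introduced below.

The method of rotations of Calder\'on and Zygmund \cite{CZ} controls $M_\Omega$, and $T_\Omega$ for odd $\Omega$, by averages of one-dimensional operators. It gives $L^p$ bounds for $1<p<\infty$ for every integrable kernel. Results for Hardy space kernels rest on it too. For instance, Chen, Fan, Hu and Wang \cite{CFHW} treat $H^1$ kernels on product spheres by passing to integrable kernels that are odd in each variable. At the endpoint, the method and Jensen's inequality give \eqref{weak} with $\beta=1$. We ask how much of this logarithm is really needed.

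For $\Omega\in L\log L$ it can be removed entirely. This is due to Christ and Rubio de Francia \cite{CR} for $M_\Omega$ and to Seeger \cite{Se} for $T_\Omega$; see also \cite{Ch}. Stein \cite[p.~83]{St} asked whether $\Omega\in L^1$ is enough for $M_\Omega$. Chen, Ji and Wang \cite{CJW} and Sun \cite{Sun} have answered this in the negative. The example in \cite{CJW} gives almost everywhere divergence for some $f\in L^1$, and Sun's kernel lies in $L(\log\log L)^\alpha$ for all $\alpha<1$.

These theorems concern $\beta=0$. They leave open an estimate with an arbitrarily small power of the logarithm, or with $L\log\log L$. Seeger, Tao and Wright \cite{STW} proved the latter for some operators with singular kernels, such as the lacunary spherical maximal function. Our first result excludes both possibilities for $M_\Omega$.

\begin{Theorem}\label{thm1}
Let $n\ge2$, $\alpha,\beta\ge0$ and $\alpha+3\beta<1$. There are a nonnegative $\Omega\in L(\log\log L)^\alpha(S^{n-1})$, depending only on $n$ and $\alpha$, and a nonnegative $f\in L(\log L)^\beta(\R^n)$ supported in $I$, such that
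\[
\limsup_{r\to0}A_r^\Omega f(z)=+\infty\qquad\text{for a.e. }z\in I.
\]
In particular, for some $\Omega\in L^1(S^{n-1})$ the operator $M_\Omega$ is not of weak type $L(\log L)^\beta$ for any $\beta<1/3$.
\end{Theorem}

Counterexamples to weak type $(1,1)$ for singular integrals are given in \cite{LM,Ts}. Zheng and Jiang \cite{ZJ} found an odd one that belongs to $H^1$ and to $L(\log\log L)^\alpha$ for all $\alpha<1/2$. Here too a power of the logarithm is necessary.

\begin{Theorem}\label{thm2}
Let $n\ge2$, $\alpha,\beta\ge0$ and $\alpha+3\beta<1/2$. In the space of real odd functions in $L(\log\log L)^\alpha(S^{n-1})$, the kernels for which $T_\Omega$ is of weak type $L(\log L)^\beta$ form a set of first category. In particular, for some odd $\Omega\in L^1(S^{n-1})$ the operator $T_\Omega$ is not of weak type $L(\log L)^\beta$ for any $\beta<1/6$.
\end{Theorem}

Sections \ref{sec2} and \ref{sec3} deduce these two theorems from a quantitative statement about periodic functions. Its main point is that $\log\|f_D\|_\infty$ is only polynomial in the gain $D$.

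\begin{Theorem}\label{thm3}
For every sufficiently large integer $D$ there are a function $\Omega_D\ge0$ on $S^{n-1}$ and a $\mathbb Z^n$-periodic trigonometric polynomial $f_D\ge0$ such that $\int\Omega_D\,d\sigma=\int_If_D=1$,
\begin{equation}\label{sizes}
\log(e+\|f_D\|_\infty)\le C(D\log D)^3,
\qquad
\log\log(e^e+\|\Omega_D\|_\infty)\le CD\log D,
\end{equation}
and, with $\Omega_D^o(u)=\Omega_D(u)-\Omega_D(-u)$,
\begin{align}
\Big|\Big\{z\in I:\sup_{0<r\le1/D}A_r^{\Omega_D}f_D(z)\ge\frac D{4n}\Big\}\Big|&\ge1-\frac4{\log D},\label{max}\\
\Big|\Big\{z\in I:|T_{\Omega_D^o}f_D(z)|\ge\frac{\sqrt D}{100}\Big\}\Big|&\ge\frac1{300}.\label{sing}
\end{align}
\end{Theorem}

Section \ref{sec4} proves a version of Theorem \ref{thm3} for conditional expectations on a torus, and Section \ref{sec5} transfers it to $\R^n$. The starting point is the first-hit rule of Tseng \cite{Ts} with the weights of Sun \cite{Sun}, both of which we take from the account in \cite[(3.9)]{ZJ}. There the kernel is built from nested caps, indexed by the leaves of a binary tree of depth $D$. The two subtrees of each node need separate variables, and the function contains the product of the two corresponding factors. The logarithm of its height therefore doubles at each level, so the gain is only an iterated logarithm of the height.

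We use instead $2^D$ directions arranged as a Cantor set. The test variables of the $2^{k-1}$ nodes at level $k$ then differ by sums of only $k-1$ further variables. Forcing those to be small makes all the nodes agree, and one copy of the subtree serves every direction. The exponent $3$ in \eqref{sizes} counts $D$ levels, about $D$ rounds at each level, and up to $D$ such variables in each round.

\begin{Remark}
\upshape
(i) We do not determine the critical exponents. For integrable kernels, the ranges $1/3\le\beta<1$ for $M_\Omega$ and $1/6\le\beta<1$ for $T_\Omega$ are not decided here.

(ii) The kernels in Theorem \ref{thm1} cannot be too integrable. In the plane, $M_\Omega$ is of weak type $(1,1)$ for $\Omega\in L(\log L)^{1/2}$ \cite{CJW}.

(iii) Treating widely separated frequencies as independent variables, and reversing them to insert signs in a Hilbert transform, goes back to Bourgain \cite{Bo}. A square function along the selected path, together with the Paley--Zygmund inequality, is also used in \cite{ZJ}.
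\end{Remark}

\section{Proof of Theorem \ref{thm1}}\label{sec2}

In this section and the next we assume Theorem \ref{thm3}. Put $D_j=\lceil\exp(2^j)\rceil$ and $L_j=D_j\log D_j$. With $j_0$ so large that Theorem \ref{thm3} applies to $D_j$ for $j\ge j_0$, define
\[
\Omega=\sum_{j\ge j_0}2^{-j}L_j^{-\alpha}\,\Omega_{D_j},
\qquad
f=\mathbf 1_I\sum_{j\ge j_0}2^{-j}L_j^{-3\beta}f_{D_j}.
\]
Convexity and \eqref{sizes} give
\[
\int\Psi_\beta(f)\le\sum_j2^{-j}\int_I\Psi_\beta\big(L_j^{-3\beta}f_{D_j}\big)\le C\sum_j2^{-j}<\infty.
\]
In the same way, $\int\Lambda_\alpha(\Omega)\,d\sigma<\infty$.

Since $\sum_j1/\log D_j<\infty$, the Borel--Cantelli lemma shows that almost every interior point $z$ of $I$ lies in the set \eqref{max} for $D=D_j$ and all large $j$. For large $j$ the ball $B(z,1/D_j)$ is also contained in $I$. By positivity,
\[
\sup_{0<r\le1/D_j}A_r^\Omega f(z)\ge4^{-j}L_j^{-\alpha-3\beta}\frac{D_j}{4n}.
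\]
The right side tends to infinity because $\alpha+3\beta<1$. This proves the divergence.

Almost everywhere, $f$ is an increasing limit of nonnegative functions in $C_c^\infty$. So \eqref{weak} for $M_\Omega$ would extend to $f$ and force $M_\Omega f<\infty$ almost everywhere. Taking $\alpha=0$ gives the last assertion. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec3}

Let $\mathcal X$ be the Banach space in the statement. For a positive integer $K$, let $\mathcal B_K$ consist of those $\Omega\in\mathcal X$ for which
\[
|\{|T_\Omega g|>K\}|\le K\int\Psi_\beta(|g|)\qquad\text{for all }g\in C_c^\infty.
\]
Every kernel satisfying \eqref{weak} belongs to some $\mathcal B_K$. If $\Omega_j\to\Omega$ in $\mathcal X$, then $T_{\Omega_j}g\to T_\Omega g$ in $L^2$ by \eqref{symbol}. Hence $\mathcal B_K$ is closed, by Fatou's lemma. We show that it has empty interior.

Otherwise, by linearity in $\Omega$, there is $\gamma>0$ such that
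\begin{equation}\label{uniform}
|\{|T_\Omega g|>2K\}|\le2K\int\Psi_\beta(|g|)
\qquad(\|\Omega\|_{\mathcal X}\le\gamma,\ g\in C_c^\infty).
\end{equation}
By \eqref{sizes}, $\|\Omega_D^o\|_{\mathcal X}\le t_D:=C(D\log D)^\alpha$. Set $\lambda=\gamma\sqrt D/(400Kt_D)$. Since $\alpha<1/2$, we have $\lambda\ge1$ for large $D$.

Choose a smooth $\zeta$ with $\mathbf 1_I\le\zeta\le\mathbf 1_{[-1,2]^n}$. For positive integers $L$ put $g_L(z)=\zeta(z/L)(f_D(z)-1)$. The function $f_D-1$ has finitely many frequencies, all nonzero, and the symbol \eqref{symbol} is continuous at each of them. Plancherel's theorem and dominated convergence give
\[
\big\|T_{\Omega_D^o}g_L-\zeta(\cdot/L)\,T_{\Omega_D^o}f_D\big\|_2^2=o(L^n)\qquad(L\to\infty).
\]
By \eqref{sing} and periodicity, $|T_{\Omega_D^o}g_L|>\sqrt D/200$ on a set of measure at least $L^n/400$ when $L$ is large. Now apply \eqref{uniform} to $\gamma\Omega_D^o/t_D$ and $g_L/\lambda$. Since $\int_I|f_D-1|\le2$, we obtain
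\[
\frac{L^n}{400}\le2K\int\Psi_\beta(|g_L|/\lambda)
\le C\,\frac{L^n(D\log D)^{3\beta}}{\lambda}.
\]
Thus $\sqrt D\le C(D\log D)^{\alpha+3\beta}$ for all large $D$, which is false. So $\bigcup_K\mathcal B_K$ is of first category. The last assertion follows from Baire's theorem, with $\alpha=0$ and a sequence of exponents $\beta$ increasing to $1/6$. \qed

\section{Conditional expectations on a torus}\label{sec4}

Throughout this section $D$ is large, $\T=\R/\mathbb Z$, and
\[
a=\frac1{D\log D},\qquad b=2-a,\qquad J=\lceil a^{-1}\log(1/a)\rceil,\qquad\delta=D^{-5}.
\]
We shall use
\begin{equation}\label{param}
ab+(1-a)^2=1,\qquad(1-a)^{2J}\le a,\qquad4D\delta\le a^2,\qquad J\le2D\log^2D,
\end{equation}
and the fact that $(b/2)^D\to1$ as $D\to\infty$.

A \emph{round} is a word $\rho=(i_1,\dots,i_k)$ with $1\le k\le D$ and $1\le i_l\le J$. Its \emph{level} is $|\rho|=k$. Put $\rho^\downarrow=(i_1,\dots,i_k,1)$ and $\rho^\to=(i_1,\dots,i_{k-1},i_k+1)$. These words need not be rounds.

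To \emph{run} a round $\rho$ means to open it, then to run $(\rho,1),\dots,(\rho,J)$ in this order if $|\rho|<D$, and then to close it. Run $(1),\dots,(J)$, and number all the openings and closings consecutively by $1,\dots,G-1$. This defines $G$ and the times $\op(\rho)<\cl(\rho)$, all of which are distinct. At an integer time $0\le p<G$, the round $\rho$ is \emph{unopened} if $p<\op(\rho)$, \emph{open} if $\op(\rho)\le p<\cl(\rho)$, and \emph{closed} if $p\ge\cl(\rho)$.

A round $\rho$ of level $k$ has its own block of variables
\[
X_\rho,\ P_\rho,\ S_{\rho,1},\dots,S_{\rho,k}\in\T.
\]
Let $\X=\T^N$ be the product of all the blocks, with Haar probability measure $\PP$. Then
\begin{equation}\label{GN}
G\le4J^D+1,\qquad N\le(D+2)G,\qquad\log(GN)\le CD\log D.
\end{equation}

For $\eps\in\{0,1\}^D$ put $\eps_{D+1}=1$ and
\[
Y_\rho^\eps=X_\rho-\sum_{l\le|\rho|}\eps_lS_{\rho,l}.
\]
For each $\eps$, the variables $Y_\rho^\eps,P_\rho,S_{\rho,l}$ form another system of independent uniform coordinates on $\X$. Assign a \emph{rank} to each of them. If $k=|\rho|$, and $l^*$ is the least $l>k$ with $\eps_l=1$, the ranks are
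\begin{equation}\label{rank}
P_\rho:\ \op(\rho),\qquad
S_{\rho,l}:\ \cl(\rho)+(k-l)G,\qquad
Y_\rho^\eps:\ \cl(\rho)+(k-l^*)G.
\end{equation}
For fixed $\eps$ these are distinct integers in $(-DG,DG)$, as one sees by dividing by $G$ with remainder.

For $0\le p<G$, let $E_p^\eps$ be the conditional expectation given the coordinates of rank at most $p$. In the block of $\rho$, these coordinates are
\[
Y_\rho^\eps\ \text{ if $\rho$ is unopened},\qquad
Y_\rho^\eps,P_\rho\ \text{ if it is open},\qquad
Y_\rho^\eps,P_\rho,S_{\rho,|\rho|}\ \text{ if it is closed}.
\]

Let $\psi=\mathbf 1_{[0,a)}$ on $\T$. For a round of level $k$ define
\[
\ell_\rho=\psi(X_\rho+P_\rho),\qquad
r_\rho=\psi(X_\rho+P_\rho-S_{\rho,k}),\qquad
V_\rho=\prod_{l<k}\delta^{-1}\mathbf 1_{[0,\delta)}(S_{\rho,l}),
\]
\[
h_\rho=\frac ba\,V_\rho\,\ell_\rho r_\rho,
\qquad
m_\rho=V_\rho(1-\ell_\rho)(1-r_\rho).
\]
Set $\Phi_\rho=1$ for words that are not rounds. For rounds, define recursively
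\begin{equation}\label{rec}
\Phi_\rho=h_\rho\Phi_{\rho^\downarrow}+m_\rho\Phi_{\rho^\to}.
\end{equation}
Finally put
\[
F=\Phi_{(1)},\qquad u_p=2^{-D}\sum_{\eps\in\{0,1\}^D}E_p^\eps F.
\]

We need some notation for the conditional expectations of $h_\rho$ and $m_\rho$. For $|\rho|=k$, $\eta\in\{0,1\}^{k-1}$ and $j\in\{0,1\}$, let
\[
Z_\rho^{\eta,j}=X_\rho+P_\rho-\sum_{l<k}\eta_lS_{\rho,l}-jS_{\rho,k},
\qquad
\psi_\eta(t)=\delta^{1-k}\int_{[0,\delta)^{k-1}}\psi\Big(t+\sum_{l<k}\eta_ls_l\Big)\,ds.
\]
For $k=1$ this means $\psi_\eta=\psi$. Call $t\in\T$ a \emph{hit} if $t\in[0,a-D\delta)$, and a \emph{miss} if $t\in[a,1-D\delta)$. For all $s\in[0,D\delta]$, the value $\psi(t+s)$ is $1$ at a hit and $0$ at a miss.

\begin{Lemma}\label{table}
Let $|\rho|=k$, let $\eps$ begin with $\eta\in\{0,1\}^{k-1}$, and put $w=\psi_\eta(Z_\rho^{\eta,\eps_k})$. Then
\[
(E_p^\eps h_\rho,\,E_p^\eps m_\rho)=
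\begin{cases}
(ab,\,(1-a)^2)&\text{if $\rho$ is unopened},\\
(bw,\,(1-a)(1-w))&\text{if $\rho$ is open},\\
(0,\,1)&\text{if $\rho$ is closed and $Z_\rho^{\eta,0},Z_\rho^{\eta,1}$ are misses}.
\end{cases}
\]
\end{Lemma}

\begin{proof}
Put $s=\sum_{l<k}\eta_lS_{\rho,l}$. Then $\ell_\rho=\psi(Z_\rho^{\eta,0}+s)$ and $r_\rho=\psi(Z_\rho^{\eta,1}+s)$. In the coordinates belonging to $\eps$,
\[
Z_\rho^{\eta,\eps_k}=Y_\rho^\eps+P_\rho,
\qquad
Z_\rho^{\eta,1-\eps_k}=Y_\rho^\eps+P_\rho\pm S_{\rho,k}.
\]
The variables $S_{\rho,l}$ with $l<k$ are always integrated out. The factor $V_\rho$ is a probability density in them, and $s\in[0,D\delta]$ on its support. This gives the third case. In the open case we first integrate in $S_{\rho,k}$, which replaces $\psi(Z_\rho^{\eta,1-\eps_k}+s)$ by $a$. In the unopened case we then also integrate in $P_\rho$, which replaces $w$ by $a$.
\end{proof}

The functions $\Phi_{\rho^\downarrow}$ and $\Phi_{\rho^\to}$ do not involve the block of $\rho$, and $E_p^\eps$ acts on each block separately. Hence
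\begin{equation}\label{recE}
E_p^\eps\Phi_\rho=E_p^\eps h_\rho\cdot E_p^\eps\Phi_{\rho^\downarrow}+E_p^\eps m_\rho\cdot E_p^\eps\Phi_{\rho^\to}.
\end{equation}
The rounds $\rho^\downarrow$ and $\rho^\to$, when they exist, are opened after $\rho$. Downward induction on $\op(\rho)$, using \eqref{param}, gives
\begin{equation}\label{one}
E_p^\eps\Phi_\rho=1\qquad\text{if }p<\op(\rho).
\end{equation}

\begin{Lemma}\label{height}
We have $F\ge0$, $\int_\X F=1$ and $\log\|F\|_\infty\le C(D\log D)^3$.
\end{Lemma}

\begin{proof}
The integral is given by \eqref{one} with $\rho=(1)$ and $p=0$. Since $h_\rho m_\rho=0$, at most one term of \eqref{rec} is nonzero at any point. Each nonzero value of $F$ is therefore a product of at most $DJ$ factors $h_\rho$ or $m_\rho$. Each factor is at most $2a^{-1}\delta^{-D}$. So $\log\|F\|_\infty\le CDJ\cdot D\log D$, and \eqref{param} finishes the proof.
\end{proof}

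At each point of $\X$ we now carry out a \emph{search}. Its states are pairs $(\rho,\eta)$ with $\eta\in\{0,1\}^{|\rho|-1}$, and it starts at $\rho=(1)$ with $\eta$ empty. In the state $(\rho,\eta)$ it inspects $Z_\rho^{\eta,0}$ and $Z_\rho^{\eta,1}$.
\begin{itemize}
\item If both are misses, it moves to $(\rho^\to,\eta)$. It fails if $\rho^\to$ is not a round.
\item If $Z_\rho^{\eta,j}$ is a hit and the other is a miss, it \emph{passes} level $|\rho|$. It then moves to $(\rho^\downarrow,(\eta,j))$, or ends if $|\rho|=D$.
\item In every other case it fails.
\end{itemize}
The event that the search visits $(\rho,\eta)$ does not involve the block of $\rho$. Conditionally on this event, $(Z_\rho^{\eta,0},Z_\rho^{\eta,1})$ is uniform on $\T^2$.

\begin{Lemma}\label{pass}
The search passes all $D$ levels with probability at least $1-3/\log D$.
\end{Lemma}

\begin{proof}
In any visited state, the conditional probability of passing is
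\begin{equation}\label{q}
q=2(a-D\delta)(1-a-D\delta)\in[a,2a].
\end{equation}
A level is passed at most once, so the expected number of states visited at a given level is at most $1/q$. The third alternative has conditional probability at most $a^2+4D\delta\le2a^2$. It therefore occurs at a given level with probability at most $2a$. The probability of $J$ successive double misses at that level is at most $(1-a)^{2J}\le a$. The total probability of failure is at most $3aD$.
\end{proof}

\begin{Lemma}\label{formula}
Suppose that the search visits $(\rho,\eta)$, and let $k=|\rho|$. Then
\begin{align}
u_{\op(\rho)-1}&=\frac{1-a}2\sum_{l=1}^{k-1}(b/2)^{l-1}+(b/2)^{k-1},\label{level}\\
d_\rho:=u_{\op(\rho)}-u_{\op(\rho)-1}
&=\frac12(b/2)^{k-1}\big(\psi_\eta(Z_\rho^{\eta,0})+\psi_\eta(Z_\rho^{\eta,1})-2a\big).\label{incr}
\end{align}
\end{Lemma}

\begin{proof}
Write $\rho=(i_1,\dots,i_k)$ and $\rho_l=(i_1,\dots,i_l)$. Let $p$ be $\op(\rho)-1$ or $\op(\rho)$. We apply \eqref{recE} along the route of the search, for a fixed $\eps$.

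Suppose that $l\le k$ and that $\eps$ agrees with $\eta$ in its first $l-1$ entries. The rounds $(i_1,\dots,i_{l-1},i)$ with $i<i_l$ are closed at time $p$, and the search found two misses in each. Lemma \ref{table} gives the coefficients $(0,1)$ for them. Hence
\[
E_p^\eps\Phi_{(i_1,\dots,i_{l-1},1)}=E_p^\eps\Phi_{\rho_l}.
\]
If $l<k$, then $\rho_l$ is open, with a hit on the side $\eta_l$ and a miss on the other side. Its coefficients are $(b,0)$ if $\eps_l=\eta_l$, and $(0,1-a)$ otherwise. Also $E_p^\eps\Phi_{\rho_l^\to}=1$ by \eqref{one}. It follows that
\[
E_p^\eps F=
\begin{cases}
(1-a)b^{l-1}&\text{if $\eps$ first differs from $\eta$ in the entry $l<k$},\\
b^{k-1}E_p^\eps\Phi_\rho&\text{if $\eps$ begins with $\eta$}.
\end{cases}
\]
These classes contain the fractions $2^{-l}$ and $2^{1-k}$ of all $\eps$, respectively.

For $p=\op(\rho)-1$ we have $E_p^\eps\Phi_\rho=1$, which proves \eqref{level}. For $p=\op(\rho)$ and $\eps$ beginning with $\eta$, Lemma \ref{table} and \eqref{one} give
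\[
E_p^\eps\Phi_\rho=bw+(1-a)(1-w)=1-a+\psi_\eta(Z_\rho^{\eta,\eps_k}).
\]
Averaging in $\eps$ proves \eqref{incr}.
\end{proof}

For $k=D$ the right side of \eqref{level} is $(\frac12+o(1))D$. Together with Lemma \ref{pass}, this proves the following.

\begin{Proposition}\label{propmax}
For large $D$,
\[
\PP\Big(\max_{0\le p<G}u_p\ge D/3\Big)\ge1-3/\log D.
\]
\end{Proposition}

We turn to the model for the singular integral. Fix $\eps$, and write a nontrivial character of $\X$ in the coordinates $Y_\rho^\eps,P_\rho,S_{\rho,l}$. Its \emph{leading coordinate} is the one of largest rank among those with nonzero coefficient. We call that rank and that coefficient the \emph{rank} and the \emph{leading coefficient} of the character. Thus $E_p^\eps$ preserves constants and the characters of rank at most $p$, and annihilates the other characters.

Let $\omega=(\omega_\rho)$ be a family of signs. Let $\mathcal H_\omega^\eps$ be the operator that annihilates constants and multiplies every other character by $-i$ times the sign of its leading coefficient, with the extra factor $\omega_\rho$ if the leading coordinate is $P_\rho$. Put $\mathcal H_\omega=2^{-D}\sum_\eps\mathcal H_\omega^\eps$. This is a contraction on $L^2(\X)$.

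\begin{Proposition}\label{propsing}
For large $D$ there is $\omega$ such that
\[
\PP\big(|\mathcal H_\omega F|\ge\sqrt D/100\big)\ge1/256.
\]
\end{Proposition}

\begin{proof}
Let $H$ be the conjugate function operator on $\T$, and let $H_\rho$ be its action in the variable $P_\rho$. The projection onto the characters with leading coordinate $P_\rho$ is $E_{\op(\rho)}^\eps-E_{\op(\rho)-1}^\eps$. The coefficient of $P_\rho$ does not depend on $\eps$. Consequently
\begin{equation}\label{split}
\mathcal H_\omega F=\sum_\rho\omega_\rho H_\rho d_\rho+F_0,
\end{equation}
where $F_0$ does not depend on $\omega$.

The event that $(\rho,\eta)$ is visited does not involve $P_\rho$. On this event, \eqref{incr} therefore gives
\[
H_\rho d_\rho=\frac12(b/2)^{|\rho|-1}\big(H\psi_\eta(Z_\rho^{\eta,0})+H\psi_\eta(Z_\rho^{\eta,1})\big).
\]
Here $H\psi_\eta(t)$ is an average of values $H\psi(t+s)$ with $0\le s\le D\delta$, and
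\[
H\psi(t)=\frac1\pi\log\Big|\frac{\sin\pi t}{\sin\pi(t-a)}\Big|.
\]
We have $H\psi\le-\pi^{-1}\log2<-0.22$ on $(0,a/4]$, and $|H\psi|\le2a$ on $[1/5,4/5]$.

Let $B_k$ be the event that, in some visited state of level $k$, one inspected variable lies in $(0,a/5]$ and the other in $[1/4,3/4]$. For large $D$ the search passes in this state, and $|H_\rho d_\rho|\ge1/10$ for its round $\rho$. In every visited state this outcome has conditional probability $a/5$. By \eqref{q} and Lemma \ref{pass},
\[
\PP(B_k)=\frac a{5q}\,\PP(\text{level $k$ is passed})\ge\frac1{12}.
\]
Since $\sum_k\mathbf 1_{B_k}\le D$, at least $D/24$ of the events $B_k$ occur with probability at least $1/24$. At such points,
\[
\sum_\rho|H_\rho d_\rho|^2\ge D/2400.
\]

Fix such a point and take the $\omega_\rho$ independent and uniform. The sum $\Sigma=\sum_\rho\omega_\rho H_\rho d_\rho$ satisfies $\mathbb E\Sigma^4\le3(\mathbb E\Sigma^2)^2$. By the Paley--Zygmund inequality, $\Sigma^2\ge\frac14\mathbb E\Sigma^2\ge D/10^4$ with probability at least $3/16$. Since $\Sigma$ is symmetric and $\max_\pm|F_0\pm\Sigma|\ge|\Sigma|$, we get $|\Sigma+F_0|\ge\sqrt D/100$ with probability at least $3/32$. Fubini's theorem and \eqref{split} now give the required $\omega$.
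\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

Fix $\omega$ as in Proposition \ref{propsing}, and put
\[
Q=\lceil\exp(D^4)\rceil,\qquad R=(2Q+1)^{4N}.
\]
Call a character of $\X$ \emph{admissible} if its coefficients in the original coordinates $X_\rho,P_\rho,S_{\rho,l}$ are at most $Q$ in absolute value. There are $R^{1/4}$ admissible characters. Also $NQ\le R^{1/4}$ and $Q\le R^{1/8}$.

We first smooth $F$. Let $\widetilde F$ be its convolution with the product of Fej\'er kernels of degree $Q$ in the original coordinates. Then $0\le\widetilde F\le\|F\|_\infty$ and $\int\widetilde F=1$. Moreover, $\widetilde F$ is a combination of admissible characters with coefficients of modulus at most $1$.

The function $F$ is determined by the indicators $\ell_\rho$, $r_\rho$ and $\mathbf 1_{[0,\delta)}(S_{\rho,l})$, $l<|\rho|$. Each coordinate enters at most two of them. A translation by $(t_1,\dots,t_N)$ therefore changes $F$ on a set of measure at most $4\sum_j|t_j|$. The Fej\'er kernel has first absolute moment $O(Q^{-1}\log Q)$. By Jensen's inequality, Lemma \ref{height} and \eqref{GN},
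\[
\|\widetilde F-F\|_2^2\le C\|F\|_\infty^2\,N\,Q^{-1}\log Q\le G^{-4}.
\]
Put $\widetilde u_p=2^{-D}\sum_\eps E_p^\eps\widetilde F$. Chebyshev's inequality and Propositions \ref{propmax} and \ref{propsing} give, for large $D$,
\begin{equation}\label{smooth}
\PP\Big(\max_p\widetilde u_p\ge\frac D3-1\Big)\ge1-\frac4{\log D},
\qquad
\PP\Big(|\mathcal H_\omega\widetilde F|\ge\frac{\sqrt D}{100}-1\Big)\ge\frac1{300}.
\end{equation}

Next define $\iota:\R^n\to\X$ by the following linear forms, taken modulo $1$. For $|\rho|=k$,
\begin{equation}\label{iota}
X_\rho=R^{\cl(\rho)+kG}z_1,\qquad
P_\rho=\omega_\rho R^{\op(\rho)}z_2,\qquad
S_{\rho,l}=R^{\cl(\rho)+(k-l)G}z_2.
\end{equation}
Set $f_D=\widetilde F\circ\iota$. For $\eps\in\{0,1\}^D$ let
\[
\theta_\eps=\sum_{l=1}^{D+1}\eps_lR^{-lG},\qquad v_\eps=(\theta_\eps,1,0,\dots,0).
\]
Let $\Gamma_\eps$ be the set of points of $S^{n-1}$ within distance $R^{-(2D+2)G}$ of $v_\eps/|v_\eps|$, and define
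\[
\Omega_D=2^{-D}\sum_\eps\frac{\mathbf 1_{\Gamma_\eps}}{\sigma(\Gamma_\eps)}.
\]
Then $\int\Omega_D\,d\sigma=1$ and $\log\|\Omega_D\|_\infty\le CDGN\log Q$. The two bounds in \eqref{sizes} follow from Lemma \ref{height} and \eqref{GN}.

\begin{Lemma}\label{speed}
Let $\chi$ be a nontrivial admissible character, and write $\chi(\iota(z))=e^{2\pi i\xi\cdot z}$ with $\xi\in\mathbb Z^n$. Fix $\eps$, and let $\nu$ be the rank of $\chi$. Then, for all $u\in\Gamma_\eps$,
\[
R^\nu/4\le|\xi\cdot u|\le6QR^\nu,
\qquad
\mathcal H_\omega^\eps\chi=-i\sgn(\xi\cdot u)\,\chi.
\]
\end{Lemma}

\begin{proof}
Evaluate the linear forms \eqref{iota} at $v_\eps$. The form $S_{\rho,l}$ gives $R$ raised to its rank. The form $P_\rho$ gives $\omega_\rho$ times $R$ raised to its rank. In the form $Y_\rho^\eps$ the first $k$ digits of $\theta_\eps$ cancel, leaving
\[
R^{\cl(\rho)+kG}\sum_{l>k}\eps_lR^{-lG}.
\]
By \eqref{rank}, this lies between $R^\mu$ and $2R^\mu$, where $\mu$ is the rank of $Y_\rho^\eps$.

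In the coordinates belonging to $\eps$, the coefficients of $\chi$ are integers of size at most $2Q$. The leading term of $\xi\cdot v_\eps$ thus has modulus between $R^\nu$ and $4QR^\nu$. Since the ranks are distinct, the other terms add up to at most $4QR^\nu/(R-1)\le R^\nu/2$ in modulus.

Finally, $1\le|v_\eps|\le\sqrt2$, $|\xi|\le R^{(D+1)G}$ and $\nu>-DG$. Replacing $v_\eps/|v_\eps|$ by $u\in\Gamma_\eps$ changes the scalar product with $\xi$ by at most $R^{-(D+1)G}\le R^{\nu-1}$. This proves the bounds, and shows that $\xi\cdot u$ has the sign of the leading term.
\end{proof}

In particular $\xi\ne0$, so $\int_If_D=1$. By Lemma \ref{speed} and \eqref{symbol},
\begin{equation}\label{Texact}
T_{\Omega_D^o}f_D=\pi\,(\mathcal H_\omega\widetilde F)\circ\iota.
\end{equation}

For the averages, take $r_p=R^{-p-1/2}\le1/D$ with $0\le p<G$. The operator $nA_{r_p}^{\Omega_D}$ has the symbol
\[
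\int_{S^{n-1}}\Omega_D(u)\,\varphi(r_p\,\xi\cdot u)\,d\sigma(u),
\qquad
\varphi(\tau)=n\int_0^1e^{-2\pi it\tau}t^{n-1}\,dt.
\]
Here $|\varphi(\tau)-1|\le C|\tau|$ and $|\varphi(\tau)|\le C/|\tau|$. Let $\chi,\xi,\nu$ be as in Lemma \ref{speed}, and let $u\in\Gamma_\eps$. Then $\varphi(r_p\,\xi\cdot u)$ is within $CQR^{-1/2}$ of $1$ if $\nu\le p$, and within $CR^{-1/2}$ of $0$ if $\nu\ge p+1$. These are the values by which $E_p^\eps$ multiplies $\chi$. Summing over the admissible characters gives
\begin{equation}\label{Aclose}
\big\|nA_{r_p}^{\Omega_D}f_D-\widetilde u_p\circ\iota\big\|_\infty\le CQR^{-1/4}\le1.
\end{equation}

It remains to compare Lebesgue measure on $I$ with $\PP$. Divide $\X$, in its original coordinates, into $R^N$ cubes of side $1/R$. The coordinates \eqref{iota} have the form $\pm R^\mu z_j$ with $\mu\ge1$, and the pairs $(\mu,j)$ are distinct. The cube containing $\iota(z)$ is therefore determined, outside a null set, by $N$ distinct base $R$ digits of $z_1$ and $z_2$. For $z$ uniform in $I$ these digits are independent and uniform. So the preimage of each cube has measure $R^{-N}$ in $I$.

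Each of the functions $\widetilde u_p$ and $\mathcal H_\omega\widetilde F$ is a combination of admissible characters with coefficients of modulus at most $1$. Its oscillation on a cube is at most $2\pi NQR^{1/4}/R\le1$. Taking the union of the cubes that meet each event in \eqref{smooth}, we obtain
\[
\Big|\Big\{z\in I:\max_p\widetilde u_p(\iota(z))\ge\frac D3-2\Big\}\Big|\ge1-\frac4{\log D},
\]
\[
\Big|\Big\{z\in I:|\mathcal H_\omega\widetilde F(\iota(z))|\ge\frac{\sqrt D}{100}-2\Big\}\Big|\ge\frac1{300}.
\]
For large $D$, the first inequality and \eqref{Aclose} give \eqref{max}. The second inequality and \eqref{Texact} give \eqref{sing}. This proves Theorem \ref{thm3}. \qed

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983), 163--168.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. \textbf{78} (1956), 289--309.

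\bibitem{CFHW} J. Chen, D. Fan, W. Hu and M. Wang, \emph{Rough singular integrals and Marcinkiewicz integrals on product spaces, with $H^1$ characterizations on product spheres}, arXiv preprint, September 2026.

\bibitem{CJW} Y. Chen, Z. Ji and X. Wang, \emph{An answer to Stein's open problem on weak $(1,1)$ bounds for rough maximal operators}, arXiv:2612.23352.

\bibitem{Ch} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. \textbf{128} (1988), 19--42.

\bibitem{CR} M. Christ and J. L. Rubio de Francia, \emph{Weak type $(1,1)$ bounds for rough operators, II}, Invent. Math. \textbf{93} (1988), 225--237.

\bibitem{LM} Lai and Mi, \emph{Failure of weak type $(1,1)$ for singular integrals with spherical Hardy space kernels}, arXiv:2612.26358.

\bibitem{Se} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

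\bibitem{STW} A. Seeger, T. Tao and J. Wright, \emph{Singular maximal functions and Radon transforms near $L^1$}, Amer. J. Math. \textbf{126} (2004), 607--647.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Sun} Sun, \emph{A counterexample to the weak $(1,1)$ conjecture for Stein's rough maximal operator}, preprint, Hexagon 2612.02087, 2026.

\bibitem{Ts} Tseng, \emph{Failure of weak type $(1,1)$ for rough singular integrals with spherical $H^1$ kernels}, preprint, 2026.

\bibitem{ZJ} D. Zheng and J. Jiang, \emph{Weak type $(1,1)$ counterexamples for singular integrals with odd kernels in $H^1\cap L(\log\log L)^\beta$}, arXiv:2612.27935.

\end{thebibliography}

\end{document}
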